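\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\HD}{\mathcal D}
\newcommand{\up}{\mathrm{up}}

\begin{document}

\title[A short proof of a dyadic characterization]{A short proof of the dyadic characterization of $\frac{d}{dz}:Q_K\to L^q(W\,dA)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Luo, Xiao and Zhou showed that a dyadic capacity gauge decides whether differentiation is bounded, or compact, from $Q_K$ to $L^q(W\,dA)$, $0<q<\infty$. We give a short elementary proof of their theorem under the same hypotheses. The test functions have rational derivatives, and one application of the Cauchy--Schwarz inequality bounds their norms by the two integrals in the size condition on $K$. No Bergman projection estimate, decomposition theorem or Khinchine inequality is used. We also shorten the proof of the limiting case $q\to0^+$.
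\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

The \emph{aim} of this note is to give a simple proof of the main theorem of Hu, Luo, Xiao and Zhou \cite{HLXZ}. That theorem describes the weights $W$, that is, the nonnegative locally integrable functions on the unit disc $\D$, for which
\begin{equation}\label{op}
\frac{d}{dz}:Q_K\longrightarrow L^q(W\,dA),\qquad 0<q<\infty,
\end{equation}
is bounded or compact. Here $dA=dx\,dy/\pi$. It extends the dyadic trace theorem of Hu and Zhou \cite{HZ}, which treats $\calQ_p$-spaces and $q=2$, and it leads to criteria for composition and Volterra-type operators between $Q_K$-spaces.

We first fix the setting, which is that of \cite{HLXZ}. The function $K:[0,\infty)\to[0,\infty)$ is non-decreasing and right-continuous, and has the following properties.
\begin{enumerate}
\item[(a)] $K(0)=0$, and $K(t)>0$ for $t>0$.
\item[(b)] $\int_\D K(\log(1/|z|))\,dA(z)<\infty$.
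\item[(c)] For some $\sigma>0$, the function $\varphi_K(s):=\sup_{0<t\le1}K(st)/K(t)$ satisfies
$$
\int_0^1\frac{\varphi_K(s)}{s}\,ds+\int_1^\infty\frac{\varphi_K(s)}{s^{1+\sigma}}\,ds<\infty.
$$
\item[(d)] $K(2t)\le C_KK(t)$ for $0<t\le1/2$.
\end{enumerate}
Since $\varphi_K$ is non-decreasing, (c) makes it finite everywhere. The constants in $\lesssim$ and $\simeq$ will depend only on $K$ and $q$.

Arc length on $\T=\partial\D$ is normalized by $|\T|=1$. For an arc $I$, let $\zeta_I$ be its midpoint (any point if $I=\T$), let $\lambda I$ be the concentric arc of length $\min\{\lambda|I|,1\}$, and put
$$
Q_I:=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\},\qquad
Q_I^{\up}:=\{z\in Q_I:|z|<1-|I|/2\}.
$$
With $\varphi_a(z)=(a-z)/(1-\bar az)$, the space $Q_K$ consists of the holomorphic functions on $\D$ for which
$$
\|f\|_{Q_K,*}^2:=\sup_{a\in\D}\int_\D|f'(z)|^2K\bigl(1-|\varphi_a(z)|^2\bigr)\,dA(z)<\infty.
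$$
Its norm is $|f(0)|+\|f\|_{Q_K,*}$. As in \cite{HLXZ}, we work with the standard equivalent seminorm
\begin{equation}\label{box}
\|f\|_*^2:=\sup_{E}\int_{Q_E}|f'(z)|^2K\left(\frac{1-|z|}{|E|}\right)dA(z)\simeq\|f\|_{Q_K,*}^2,
\end{equation}
where $E$ runs over all arcs; see \cite{EWX,WZ}. This is the only fact about $Q_K$ that we quote.\footnote{To see it, write $a=(1-|E|)\zeta_E$. Then $1-|\varphi_a(z)|^2$ is comparable to $(1-|z|)/|E|$ on $Q_E$, and is at most $C2^{-n}(1-|z|)/|2^nE|$ on $Q_{2^nE}\setminus Q_{2^{n-1}E}$. Finally, $\sum_{n\ge0}\varphi_K(C2^{-n})<\infty$ by (c).}

A dyadic system $\HD$ consists of $\T$ and the half-open arcs obtained from it by repeated bisection. The sets $Q_I^{\up}$, $I\in\HD$, partition $\D$. The \emph{$Q_K$-capacity gauge} of a nonnegative sequence $h=\{h(I)\}_{I\in\HD}$ is
$$
\|h\|_{B_K^q(\HD)}:=\sup\left\{\sum_{I\in\HD}d_I^{q/2}h(I):\ d_I\ge0,\ \ \sup_{J\in\HD}\sum_{I\subseteq J}\frac{K(|I|/|J|)}{K(|I|)}\,d_I\le1\right\}.
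$$
For a weight $W$, write $W(S):=\int_SW\,dA$ and $W_\rho:=\mathbf 1_{\{|z|>\rho\}}W$, and set
$$
h_{W,q}^K(I):=\frac{W(Q_I^{\up})}{\bigl(|I|^2K(|I|)\bigr)^{q/2}},\qquad
N(W):=\sup_{\|f\|_*\le1}\int_\D|f'|^qW\,dA.
$$
Thus \eqref{op} is bounded exactly when $N(W)<\infty$. We prove \cite[Theorem~1.1]{HLXZ} in the following quantitative form.

\begin{thm}\label{t1}
Let $K$ satisfy {\rm(a)--(d)} and let $0<q<\infty$. For every weight $W$ and every dyadic system $\HD$,
\begin{equation}\label{main}
N(W)\simeq\bigl\|h_{W,q}^K\bigr\|_{B_K^q(\HD)}.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] The operator \eqref{op} is bounded if and only if $\|h_{W,q}^K\|_{B_K^q(\HD)}<\infty$ for some, and then for every, dyadic system $\HD$.
\item[(ii)] The operator \eqref{op} is compact if and only if it is bounded and
$$
\lim_{\rho\to1^-}\sup_{\HD}\bigl\|h_{W_\rho,q}^K\bigr\|_{B_K^q(\HD)}=0.
$$
\end{itemize}
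\end{thm}

\begin{rem}
Both sufficiency arguments are routine, and there we follow \cite{HLXZ}. The difficulty is necessity, where the proof becomes simpler in three places.
\begin{enumerate}
\item \emph{The norm of the test functions.} In \cite{HLXZ} their derivatives are weighted Bergman projections of step functions. This takes six lemmas, including a $K$-weighted integral estimate quoted from \cite{WZ}, a weighted Schur test, a projection theorem proved by annular decomposition, and a packing lemma for non-dyadic arcs. We put one pole outside $\D$ for each dyadic arc. A single area comparison, which does not involve $K$, then disposes of all distant poles at once and also supplies the factor needed to apply Cauchy--Schwarz to the nearby ones. What is left is condition (c) itself.
\item \emph{The lower bound.} At each point only one term of the sum has to be detected. Reversing the sign of that term does this for every $q>0$, so Khinchine's inequality is not needed.
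\item \emph{Compactness.} We do not repeat the construction of test functions. Part (ii) follows from \eqref{main} on multiplying derivatives by $z^n$.
\end{enumerate}
\end{rem}

The ingredients have a history. Testing an embedding on kernel sums with random signs is Luecking's method \cite{Lue}. Lemma~\ref{test} below is an estimate of the kind that forms one half of the decomposition theorems of Rochberg and Semmes \cite{RS} for BMO, Wu and Xie \cite{WX} for $\calQ_p$, and Wulan and Zhou \cite{WZh} for $Q_K$. We prove it from scratch. Its splitting into near and far parts is customary in BMO theory, and its use of Cauchy--Schwarz is the idea underlying Schur's test. The sign reversal is the one behind L\'evy's inequalities, and multiplication by $z^n$ is a familiar device in essential norm estimates.

The closest recent work is that of Cao, Jiang and Li \cite[Section~2.2]{CJL}, who reprove \eqref{main} for $K(t)=t^p$ and $q=2$ with finite kernel sums. They bound those sums by appealing to the Schur test and the projection estimate of \cite{HLXZ}, which are the steps removed here. Sun and Liu \cite{SL} also use randomized finite kernel sums, for the spaces $F(p,q,s)$, which are defined by power weights.

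The projection lemmas are used once more in \cite{HLXZ}, for the limiting case $q\to0^+$. They can be avoided there too. If $0<W(\D)<\infty$, put
$$
M_{0,W}(g):=\exp\left(\frac1{W(\D)}\int_\D W\log|g|\,dA\right).
$$

\begin{thm}[{\cite[Theorem~1.4]{HLXZ}}]\label{t2}
If $K$ satisfies {\rm(a)--(d)} and $0<W(\D)<\infty$, the following are equivalent.
\begin{itemize}
\item[(i)] For some $C>0$, $M_{0,W}(f')\le C\|f\|_*$ for all $f\in Q_K$.
\item[(ii)] For some $C>0$, the same inequality holds on the closure of the polynomials in $Q_K$.
\item[(iii)] $\displaystyle\int_\D W(z)\log\frac{e}{1-|z|^2}\,dA(z)<\infty$.
\end{itemize}
\end{thm}

Section~\ref{s2} proves \eqref{main}, and with it Theorem~\ref{t1}(i). Section~\ref{s3} proves Theorem~\ref{t1}(ii), and Section~\ref{s4} proves Theorem~\ref{t2}.

\section{Proof of Theorem~\ref{t1}: Boundedness}\label{s2}

Fix $\HD$. From now on $I$ and $J$ denote members of $\HD$. Call a nonnegative sequence $\{a_I\}$ \emph{admissible} if
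\begin{equation}\label{adm}
\sum_{I\subseteq J}a_I^2\,K\left(\frac{|I|}{|J|}\right)\le1\qquad\text{for all }J\in\HD.
\end{equation}
The term $I=J$ shows that admissible sequences are bounded by $K(1)^{-1/2}$. The substitution $d_I=a_I^2K(|I|)$ gives
\begin{equation}\label{gauge}
\bigl\|h_{W,q}^K\bigr\|_{B_K^q(\HD)}=\sup_{\{a_I\}\text{ admissible}}\ \sum_I\left(\frac{a_I}{|I|}\right)^qW(Q_I^{\up}).
\end{equation}
As all terms are nonnegative, finitely supported sequences give the same supremum.

\subsection{Sufficiency for boundedness}

Let $\|f\|_*\le1$ and put $a_I:=|I|\sup_{Q_I^{\up}}|f'|$. Let $U_I$ be the $|I|/4$-neighborhood of $Q_I^{\up}$. These sets have bounded overlap, and $a_I^2\le16\int_{U_I}|f'|^2\,dA$ by the sub-mean value property. If $I\subseteq J$, then $U_I\subseteq Q_{2J}$, and $|I|/|J|\le8(1-|z|)/|2J|$ for $z\in U_I$. Hence
$$
\sum_{I\subseteq J}a_I^2\,K\left(\frac{|I|}{|J|}\right)
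\lesssim\varphi_K(8)\int_{Q_{2J}}|f'(z)|^2K\left(\frac{1-|z|}{|2J|}\right)dA(z)\lesssim1.
$$
So a fixed multiple of $\{a_I\}$ is admissible, and \eqref{gauge} yields
$$
\int_\D|f'|^qW\,dA\le\sum_I\left(\frac{a_I}{|I|}\right)^qW(Q_I^{\up})\lesssim\bigl\|h_{W,q}^K\bigr\|_{B_K^q(\HD)}.
$$
This is one half of \eqref{main}. Since $a_I\lesssim1$, we have also recovered the Bloch estimate
\begin{equation}\label{bloch}
(1-|z|)\,|f'(z)|\lesssim\|f\|_*,\qquad f\in Q_K,\ z\in\D.
\end{equation}

\subsection{Necessity for boundedness}

Fix an integer $b\ge\max\{2,\sigma\}$ and define
$$
p_I:=(1+|I|)\zeta_I,\qquad g_I(z):=\frac{|I|^b}{(p_I-z)^{b+1}}.
$$
If $z=(1-t)e^{i\theta}\zeta_I$ with $0<t\le1$ and $|\theta|\le\pi$, then
\begin{equation}\label{dist}
|p_I-z|\ge\max\bigl\{|I|+t,\ |\theta|/\pi\bigr\}.
\end{equation}
Indeed, the first quantity is $|p_I|-|z|$, and the second is at most the distance from $p_I$ to the ray $\{re^{i\theta}\zeta_I:r\ge0\}$.

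We need two lemmas. The first is the area comparison.

\begin{lem}\label{area}
For $z\in\D$ and $\delta>0$,
$$
\sum_{I:\ |p_I-z|\ge\delta}|g_I(z)|\lesssim\frac1\delta.
$$
In particular, $\sum_I|g_I(z)|\lesssim1/(1-|z|)$.
\end{lem}

\begin{proof}
The discs $D_I:=\{w\in\mathbb C:|w-p_I|<|I|/4\}$ are pairwise disjoint: different generations lie in disjoint annuli, and within a generation the centers are more than $|I|$ apart. Since $|I|\le|p_I-z|$, we have $\frac34|p_I-z|\le|w-z|\le\frac54|p_I-z|$ for $w\in D_I$. As $b\ge2$, it follows that
$$
|g_I(z)|\le\frac{|I|^2}{|p_I-z|^3}\lesssim\int_{D_I}\frac{dA(w)}{|w-z|^3}.
$$
The sum is therefore at most a constant times $\int_{|w-z|\ge\delta/2}|w-z|^{-3}\,dA(w)=4/\delta$. For $\delta=1-|z|$ it contains every $I$, by \eqref{dist}.
\end{proof}

The second bounds the test functions for all choices of signs at once.

\begin{lem}\label{test}
If $\{a_I\}$ is admissible, then for every arc $E\subseteq\T$,
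$$
\int_{Q_E}\Bigl(\sum_Ia_I|g_I(z)|\Bigr)^2K\left(\frac{1-|z|}{|E|}\right)dA(z)\lesssim1.
$$
\end{lem}

\begin{proof}
Choose the dyadic length $\ell$ with $\ell\le|E|<2\ell$. At most seven arcs of $\HD$ of length $\ell$ meet $3E$. Call $I$ \emph{near} if it is contained in one of them, and \emph{far} otherwise. By \eqref{adm},
\begin{equation}\label{seven}
\sum_{I\text{ near}}a_I^2\,K(|I|/\ell)\le7.
\end{equation}
It suffices to estimate the far and near parts of the sum separately.

A far arc either is longer than $\ell$ or misses $3E$. In both cases \eqref{dist} gives $|p_I-z|\ge\ell$ for $z\in Q_E$. Since $a_I\lesssim1$, Lemma~\ref{area} shows that $\sum_{I\text{ far}}a_I|g_I|\lesssim1/\ell$ on $Q_E$. The area of $Q_E$ is at most $8\ell^2$, and the factor $K$ is at most $K(1)$ there. So the far part contributes $O(1)$.

For the near part, write $t=1-|z|$. Cauchy--Schwarz and Lemma~\ref{area} give
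$$
\Bigl(\sum_{I\text{ near}}a_I|g_I(z)|\Bigr)^2
\le\Bigl(\sum_I|g_I(z)|\Bigr)\sum_{I\text{ near}}a_I^2|g_I(z)|
\lesssim\frac1t\sum_{I\text{ near}}a_I^2|g_I(z)|.
$$
A near arc has $|I|/\ell\le1$, so $K(t/|E|)\le K(t/\ell)\le\varphi_K(t/|I|)\,K(|I|/\ell)$. Also, by \eqref{dist},
$$
\int_{-\pi}^{\pi}\bigl|g_I\bigl((1-t)e^{i\theta}\zeta_I\bigr)\bigr|\,d\theta
\lesssim\int_0^\infty\frac{|I|^b\,d\theta}{(|I|+t+\theta)^{b+1}}
\le\left(1+\frac t{|I|}\right)^{-b}.
$$
Integrate in polar coordinates and substitute $s=t/|I|$ in the term indexed by $I$. The near part contributes at most a constant times
$$
\sum_{I\text{ near}}a_I^2\,K(|I|/\ell)\int_0^\infty\frac{\varphi_K(s)}{(1+s)^b}\,\frac{ds}s.
$$
The integral is finite by (c), because $b\ge\sigma$, and \eqref{seven} finishes the proof.
\end{proof}

Now let $\{a_I\}$ be admissible and finitely supported. For each choice of signs $\varepsilon_I=\pm1$ on its support, let $f_\varepsilon$ be a holomorphic function on $\D$ with
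$$
f_\varepsilon'=\sum_I\varepsilon_Ia_Ig_I.
$$
By Lemma~\ref{test}, $\|f_\varepsilon\|_*\lesssim1$. Let $\mathbb E$ denote the average over these finitely many choices.

Fix $I$ in the support and $z\in Q_I^{\up}$. Reversing $\varepsilon_I$ moves $f_\varepsilon'(z)$ a distance $2a_I|g_I(z)|$. Hence $|f_\varepsilon'(z)|\ge a_I|g_I(z)|$ for at least half of all choices of signs. Moreover $|p_I-z|\le(2+\pi)|I|$, so $|g_I(z)|\gtrsim1/|I|$. Thus $\mathbb E|f_\varepsilon'(z)|^q\gtrsim(a_I/|I|)^q$ on $Q_I^{\up}$, and
$$
\sum_I\left(\frac{a_I}{|I|}\right)^qW(Q_I^{\up})\lesssim\mathbb E\int_\D|f_\varepsilon'|^qW\,dA\lesssim N(W).
$$
By \eqref{gauge}, this completes the proof of \eqref{main} and of Theorem~\ref{t1}(i). \qed

\section{Proof of Theorem~\ref{t1}: Compactness}\label{s3}

Call $\{f_n\}$ a \emph{null sequence} if it is bounded in $Q_K$ and tends to $0$ locally uniformly. As usual, \eqref{op} is compact if and only if $\int_\D|f_n'|^qW\,dA\to0$ for every null sequence. Indeed, a subsequence of such $f_n'$ can converge in $L^q(W\,dA)$ only to $0$, which gives one direction. For the other, by \eqref{bloch}, Montel's theorem and Fatou's lemma, every bounded sequence in $Q_K$ has a subsequence converging locally uniformly to a member of $Q_K$.

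Compact operators are bounded, so we may assume $N(W)<\infty$. Testing on $f(z)=z$ then gives $W(\D)\lesssim N(W)<\infty$. The constants in \eqref{main} depend on neither the weight nor $\HD$. It therefore remains to show that \eqref{op} is compact if and only if
\begin{equation}\label{tail}
\lim_{\rho\to1^-}N(W_\rho)=0.
\end{equation}

\subsection{Sufficiency for compactness}

Assume \eqref{tail}. For a null sequence $\{f_n\}$ and $0<\rho<1$,
$$
\int_\D|f_n'|^qW\,dA\le W(\D)\max_{|z|\le\rho}|f_n'(z)|^q+N(W_\rho)\,\|f_n\|_*^q.
$$
Letting $n\to\infty$ and then $\rho\to1^-$ shows that the left side tends to $0$.

\subsection{Necessity for compactness}

Suppose that \eqref{tail} fails. As $N(W_\rho)$ is non-increasing in $\rho$, there are $c>0$ and functions $f_n$, $n\ge2$, with
$$
\|f_n\|_*\le1,\qquad\int_{|z|>1-1/n}|f_n'|^qW\,dA\ge c.
$$
Define $u_n$ by $u_n(0)=0$ and $u_n'(z)=z^nf_n'(z)$. Then $\|u_n\|_*\le1$, and $|u_n'(z)|\lesssim|z|^n/(1-|z|)$ by \eqref{bloch}. So $\{u_n\}$ is a null sequence. But $|z|^n\ge1/4$ when $|z|>1-1/n$, whence
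$$
\int_\D|u_n'|^qW\,dA\ge4^{-q}c.
$$
Thus \eqref{op} is not compact. Theorem~\ref{t1} is proved. \qed

\begin{rem}
For a family of weights $\{W_a\}$ with $\sup_aN(W_a)<\infty$, the last two arguments are unchanged if $\sup_a$ is placed before each integral. They show that $\sup_a\int_\D|f_n'|^qW_a\,dA\to0$ for every null sequence if and only if $\sup_aN((W_a)_\rho)\to0$. This uniform version is the one needed for the composition and Volterra-type operators in \cite{HLXZ}.
\end{rem}

\section{Proof of Theorem~\ref{t2}}\label{s4}

Taking logarithms in \eqref{bloch} and integrating shows that (iii) implies (i), and (i) contains (ii). Assume (ii). We use random phases and Jensen's formula, as in \cite{HLXZ}, but apply them to lacunary polynomials, the classical test functions for the Bloch space.

Let $\omega_0,\dots,\omega_m$ be independent and uniformly distributed on $\T$, and let $P_\omega$ be a polynomial with
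$$
P_\omega'(z)=\sum_{n=0}^m\omega_n2^nz^{8^n-1}.
$$
By orthogonality, $\|P_\omega\|_*^2\le K(1)\int_\D|P_\omega'|^2\,dA=K(1)\sum_{n=0}^m2^{-n}\le2K(1)$. So (ii) gives $\int_\D W\log|P_\omega'|\,dA\le C'$, with $C'$ independent of $\omega$ and $m$.

By Jensen's formula, the mean of $\log|\alpha+\zeta\beta|$ over $\zeta\in\T$ is at least $\log|\beta|$. Averaging first in any one of the variables $\omega_n$, we obtain
$$
\mathbb E\log|P_\omega'(z)|\ge L_m(z):=\max_{0\le n\le m}\log\bigl(2^n|z|^{8^n-1}\bigr)\ge0,
$$
where the term $n=0$ is $0$. Fubini's theorem applies, since $\log|P_\omega'|$ is bounded above for fixed $m$ and $W(\D)<\infty$. It gives $\int_\D L_mW\,dA\le C'$. By monotone convergence, the same bound holds for $L:=\sup_mL_m$.

Given $z\in\D$, choose $n\ge0$ with $8^n\le1/(1-|z|)<8^{n+1}$. Then $|z|^{8^n-1}\ge1/e$, and so
$$
L(z)\ge n\log2-1\ge\frac13\log\frac1{1-|z|}-2.
$$
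Since $W(\D)<\infty$, this proves (iii). \qed

\end{document}
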